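\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Uniqueness for Choquard equations with local repulsion]
{Uniqueness and nondegeneracy of groundstates\\ for Choquard equations with local repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
-\Delta u+\eps u-(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u=0\quad\text{in $\R^N$},
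\]
in which $N\ge3$, $\eps>0$ and $I_\alpha$ is the Riesz potential of order $\alpha\in(0,N)$. Liu and Moroz constructed its groundstates and left open whether they are unique and nondegenerate. In the first part of the paper we prove that both properties hold for every $\eps>0$ and every $\alpha$, provided that $2<q\le p<\frac{N+\alpha}{N-2}$. The proof rests on a homogeneous minimization problem and on a correlation inequality for ball averages. In the second part the repulsion may be arbitrarily strong. If $\alpha<2\le p$ or $p\le2\le\alpha$, and $q$ is any admissible exponent except the self--similar one, we prove that for almost every $\eps$ all positive groundstates are nondegenerate. This covers the Hartree case $p=2$ for all Riesz potentials. Uniqueness for $q>p$ is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
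This paper deals with the Choquard type equation
\begin{equation}\tag{$P_\eps$}\label{P}
-\Delta u+\eps u-(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u=0\quad\text{in $\R^N$}.
\end{equation}
Here $N\ge3$, $\eps>0$, $\alpha\in(0,N)$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Green function of $(-\Delta)^{\alpha/2}$. A long range attraction competes in \eqref{P} with a short range repulsion. The choice $N=3$, $\alpha=p=2$, $q=4$ gives the standing waves of the Gross--Pitaevskii--Poisson model of a self--gravitating Bose--Einstein condensate.

Write $\D(\sigma,\tau):=\int_{\R^N}(I_\alpha*\sigma)\tau\,dx$. A \emph{groundstate} of \eqref{P} is a nontrivial real solution in $H^1\cap L^q(\R^N)$ at which the energy
\[
\I_\eps(u):=\frac12\|\nabla u\|_2^2+\frac\eps2\|u\|_2^2+\frac1q\|u\|_q^q-\frac1{2p}\D(|u|^p,|u|^p)
\]
is least among all such solutions. Liu and Moroz \cite{LM} proved that a positive radial groundstate exists for each $\eps>0$ in the optimal range
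\begin{equation}\label{range}
\tfrac{N+\alpha}{N}<p<\tfrac{N+\alpha}{N-2},\ \ q>2,
\qquad\text{or}\qquad
p\ge\tfrac{N+\alpha}{N-2},\ \ q>\tfrac{2Np}{N+\alpha}.
\end{equation}
They described its limit profiles as $\eps\to0$ and $\eps\to\infty$, see also \cite{GHLM}. They pointed to uniqueness and nondegeneracy of the groundstates as a difficult open problem on which no partial result was known.

For the local prototype $-\Delta u+\eps u-u^{2p-1}+u^{q-1}=0$ these questions are answered by ODE methods \cite{ST,LRN}. For the Choquard equation without repulsion,
\begin{equation}\tag{$\mathscr C$}\label{C}
-\Delta u+u=(I_\alpha*u^p)u^{p-1}\quad\text{in $\R^N$},
\end{equation}
they were answered for $N=3$, $\alpha=p=2$ by Lieb \cite{Lieb} and Lenzmann \cite{Lenzmann}. General Riesz potentials were reached only very recently. Gu and Yang \cite{GY} treated the case $p=2$, $\alpha=N-2$. Xia, Zhang and Zhang \cite{XZZ} treated $\alpha=2$, and also $\alpha>2$ with $p\ge2$. Fan, Li and Zhang \cite{FLZ} treated all $\alpha$ with $p\ge2$. We shall use the following part of their result.

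\begin{theorem}[{\cite[Theorem 1.3]{FLZ}}]\label{t-FLZ}
If $\alpha\in(0,N)$ and $2\le p<\frac{N+\alpha}{N-2}$, then \eqref{C} has exactly one positive radial solution in $H^1(\R^N)$.
\end{theorem}

All these works concern a homogeneous nonlinearity, for which $\eps$ can be scaled out. With an \emph{attractive} local power, $N=3$ and $\alpha=p=2$, uniqueness for small and for large $\eps$ was obtained by Luo \cite{Luo}.

\subsection{Uniqueness and nondegeneracy of groundstates for \eqref{P}}
The linearisation of \eqref{P} at a positive solution $u$ is
\[
L\varphi:=-\Delta\varphi+\eps\varphi+(q-1)u^{q-2}\varphi-(p-1)(I_\alpha*u^p)u^{p-2}\varphi-pu^{p-1}I_\alpha*(u^{p-1}\varphi).
\]
We call $u$ \emph{nondegenerate} if the kernel of $L$ in $L^2(\R^N)$ is spanned by $\partial_1u,\dots,\partial_Nu$. Our first result answers both questions, at all frequencies and for all Riesz potentials, when the power of the repulsion does not exceed $p$.

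\begin{theorem}[Uniqueness and nondegeneracy]\label{t-A}
Let $N\ge3$, $\alpha\in(0,N)$ and $2<q\le p<\frac{N+\alpha}{N-2}$. For each $\eps>0$ there is a positive radially decreasing function $u_\eps$ such that the groundstates of \eqref{P} are exactly the functions $\pm u_\eps(\cdot-y)$, $y\in\R^N$. The groundstate $u_\eps$ is nondegenerate and has Morse index one, and the map $\eps\mapsto u_\eps\in H^1(\R^N)$ is of class $C^1$.
\end{theorem}

No smallness of the repulsive term is assumed. As $\eps$ runs through $(0,\infty)$, these groundstates pass between two different limit regimes of \cite{LM}, namely the zero mass equation $(P_0)$ and the Choquard equation \eqref{C}.

Our second result allows $q$ to be arbitrarily large, and in particular Sobolev supercritical. We denote the self--similar exponent of \cite{LM} by
\[
q_*:=2\,\frac{2p+\alpha}{2+\alpha}.
\]

\begin{theorem}[Nondegeneracy for almost every frequency]\label{t-B}
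Let $N\ge3$, $\alpha\in(0,N)$, let $(p,q)$ satisfy \eqref{range}, and let $q\ne q_*$. Assume that either $\alpha<2\le p$, or $p\le2\le\alpha$. Then for almost every $\eps>0$, every positive groundstate of \eqref{P} is nondegenerate.
\end{theorem}

In the Hartree case $p=2$, Theorem \ref{t-B} applies to all $N$, all $\alpha$ and all admissible $q\neq q_*$.

\begin{remark}
These theorems do not solve the problem of \cite{LM} in the whole range \eqref{range}. We do not prove uniqueness for any $q>p$, we do not show that the exceptional set in Theorem \ref{t-B} is empty, and we do not treat $\eps=0$.
\end{remark}

Let us describe the proofs. For \eqref{C}, the argument of \cite{FLZ} writes a radial perturbation as $\varphi=uf$ and replaces $f'$ by $|f'|$. This does not increase the second variation, so the critical mode may be taken monotone, and the scaling identity then rules it out. The repulsion adds to the second variation the term $(q-2)\int u^qf^2$, on which this replacement acts in the wrong direction. We use two devices to deal with it.
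\begin{itemize}
\item We replace $\frac1q\|u\|_q^q$ in the energy by a multiple of $\|u\|_q^2$. For this \emph{homogeneous} problem the second variation is a combination of covariances. A convexity argument shows afterwards that its minimizers are the groundstates of \eqref{P}.
\item We monotonise, in place of $f$, its \emph{averages over balls} with respect to $u^p\,dx$. For $q\le p$ this moves each term of the second variation in the right direction. For the nonlocal term this is the correlation inequality of Theorem \ref{t-corr}.
\end{itemize}
Taking the modulus of the derivative of a quotient of cumulative masses appears, in the mass critical case, in \cite{GY}. The passage from nondegeneracy to uniqueness by continuation follows \cite{FL,FLS}.

For Theorem \ref{t-B} we show that a degenerate groundstate forces the second derivative of the groundstate energy in $\eps$ to be $-\infty$. This requires control of the sign changes of a kernel element. For $\alpha\ge2$ we use total positivity of the radial Riesz kernel, as in \cite{XZZ}. For $\alpha<2$ we adapt the nodal domain argument of \cite{FL,FLS} to a system. The potentials here need not be monotone, so two sign changes may survive that argument, and they are excluded by a separate comparison of moments.

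Section \ref{s-lin} collects properties of the linearised operator. Theorems \ref{t-A} and \ref{t-B} are proved in Sections \ref{s-A} and \ref{s-B}. The correlation inequality is proved in the Appendix.

\subsubsection*{\bf Notations}
Integrals without a domain are over $\R^N$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. We identify a radial function with its profile, and a prime denotes the derivative in $r=|x|$. We write $B_R=\{|x|<R\}$, $2^*=\frac{2N}{N-2}$ and $t_\pm=\max\{\pm t,0\}$. The letters $c,C$ stand for positive constants.

\section{Properties of the linearised operator}\label{s-lin}

\subsection{Regularity and scaling identities}
It is convenient to allow a coupling constant in the equation:
\begin{equation}\label{eq}
-\Delta u+\eps u+\lambda u^{q-1}=(I_\alpha*u^p)u^{p-1}\quad\text{in $\R^N$}.
\end{equation}
In this section $\eps>0$, \eqref{range} holds, $q\ne q_*$, and either $\lambda>0$, or $\lambda=0$ and $2<p<\frac{N+\alpha}{N-2}$. Since $q\ne q_*$, a rescaling $u\mapsto au(b\,\cdot)$ reduces $\lambda>0$ to $\lambda=1$, with another $\eps$. We set
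\[
\rho:=u^p,\qquad V:=I_\alpha*\rho .
\]

\begin{proposition}[{\cite[Propositions 4.2 and 4.3]{LM}}]\label{p-reg}
A nontrivial nonnegative solution $u\in H^1\cap L^q(\R^N)$ of \eqref{eq} is positive and belongs to $C^2\cap L^1\cap L^\infty\cap H^2(\R^N)$. Suppose that $u$ is radial. If $p\ge2$, then $u$ decays exponentially. If $p<2$, then $Vu^{p-2}\to\eps$ at infinity and $u$ decays like $|x|^{-\frac{N-\alpha}{2-p}}$.
\end{proposition}

For $\lambda=0$ the regularity is \cite[Proposition 4.1]{MVS}, and the exponential decay follows by comparison.

From now on $u$ is a positive radial solution. As $|\Delta u|\le Cu$, the Harnack inequality and interior estimates give $|\nabla u|\le Cu$. Hence $V\in C^1(\R^N)$, and $V\to0$ at infinity. For $p<2$ we have $\frac{N-\alpha}{2-p}>N$, so in all cases $x\cdot\nabla u\in L^2$ and $u^{p-1}\in L^{2N/\alpha}$. The linearisation of \eqref{eq} is $L=L_0-\Nn$, where
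\[
L_0:=-\Delta+\eps+\lambda(q-1)u^{q-2}-(p-1)Vu^{p-2},\qquad
\Nn\varphi:=pu^{p-1}I_\alpha*(u^{p-1}\varphi).
\]
The map $g\mapsto u^{p-1}I_{\alpha/2}*g$ is compact on $L^2$, by the Hardy--Littlewood--Sobolev inequality and Rellich's theorem. Therefore $\Nn$ is compact and nonnegative. The operators $L_0$ and $L$ are selfadjoint on $H^2(\R^N)$, and their essential spectrum begins at $\eps\min\{1,2-p\}$ if $p<2$ and at $\eps$ if $p\ge2$. We write $Q(\varphi):=\langle L\varphi,\varphi\rangle$ for the associated form on $H^1(\R^N)$.

Differentiating \eqref{eq} in the sense of distributions along translations, multiples and dilations of $u$, we obtain $L\partial_iu=0$ and
\begin{align}
Lu&=\lambda(q-2)u^{q-1}-(2p-2)Vu^{p-1},\label{Lu}\\
L(x\cdot\nabla u)&=-2\Delta u+\alpha Vu^{p-1}=(2+\alpha)Vu^{p-1}-2\eps u-2\lambda u^{q-1}.\label{LZ}
\end{align}
In particular $\partial_iu$ and $x\cdot\nabla u$ lie in $H^2(\R^N)$. Since $|\nabla u|\le Cu$, a function $uf$ is in $H^1$ if and only if $uf$ and $u\nabla f$ are in $L^2$. For such $f$, testing \eqref{eq} against $uf^2$ (first for $f$ with compact support) gives
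\begin{equation}\label{gsr}
\int|\nabla(uf)|^2+(\eps+\lambda u^{q-2})u^2f^2=\int u^2|\nabla f|^2+\int V\rho f^2 .
\end{equation}

\subsection{Nonradial modes}

\begin{lemma}\label{l-odd}
Let $\kappa\in\R$ and $\widetilde L:=L-\kappa\langle u^{q-1},\cdot\rangle u^{q-1}$. Assume that $\widetilde L$ has Morse index one and that its form is negative at some radial function. Then $u'<0$ and $V'<0$ for $r>0$, and $\ker\widetilde L$ is spanned by $\partial_1u,\dots,\partial_Nu$ and by its radial elements.
\end{lemma}

\begin{proof}
Fix a unit vector $e$. Let $H=\{x\cdot e>0\}$ and let $x\mapsto\bar x$ be the reflection in $\partial H$. On functions that are odd under this reflection the form of $\widetilde L$ equals $Q$. These functions are orthogonal to the radial ones with respect to the form, so $Q\ge0$ on them. For odd $\varphi$,
\[
\langle\Nn\varphi,\varphi\rangle=2p\iint_{H\times H}\big(I_\alpha(x-y)-I_\alpha(x-\bar y)\big)(u^{p-1}\varphi)(x)(u^{p-1}\varphi)(y)\,dx\,dy,
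\]
and the kernel is positive. If $\varphi$ changes sign in $H$, replacing it by the odd extension of $|\varphi|\big|_H$ strictly decreases $Q$. Thus every odd $\varphi$ with $Q(\varphi)=0$ has one sign in $H$.

Applied to $w=-\partial_eu$, this gives $w\ge0$ in $H$. Then $-\partial_eV=pI_\alpha*(u^{p-1}w)>0$ and $L_0w=\Nn w>0$ in $H$. So $w>0$ in $H$ by the strong maximum principle.

Now let $\varphi\in\ker\widetilde L$ be orthogonal to all $\partial_iu$. The odd part of $\varphi$ lies in the kernel, has one sign in $H$, and is orthogonal to $\partial_eu$. Hence it vanishes. As $e$ was arbitrary, $\varphi$ is radial.
\end{proof}

\section{Uniqueness of the groundstate for $q\le p$}\label{s-A}

Throughout this section $2<q\le p<\frac{N+\alpha}{N-2}$. Then $q$ and $\frac{2Np}{N+\alpha}$ belong to $(2,2^*)$. Moreover $q\le p<q_*$, because $p(\alpha-2)<2\alpha$. The rescaling $u\mapsto\eps^{-\frac{2+\alpha}{4(p-1)}}u(\cdot/\sqrt\eps)$ multiplies the energy by a constant and turns \eqref{P} into
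\begin{equation}\label{eql}
-\Delta u+u+\lambda|u|^{q-2}u=(I_\alpha*|u|^p)|u|^{p-2}u,\qquad\lambda=\eps^{\frac{(2+\alpha)(q-q_*)}{4(p-1)}}.
\end{equation}
So we study \eqref{eql} for all $\lambda>0$, and we use Section \ref{s-lin} with $\eps=1$.

\subsection{Variational setup}
For $\mu\ge0$ consider the functional
\[
J_\mu(u):=\frac12\|u\|_{H^1}^2+\frac\mu2\|u\|_q^2-\frac1{2p}\D(u_+^p,u_+^p).
\]
As $p,q>2$, it is of class $C^2$ on $H^1(\R^N)\setminus\{0\}$. Testing against $u_-$ shows that its critical points are nonnegative. They are therefore positive solutions of \eqref{eql} with
\begin{equation}\label{lam}
\lambda=\mu\|u\|_q^{2-q}.
\end{equation}
At a radial critical point,
\begin{equation}\label{hess}
J_\mu''(u)[\varphi,\varphi]=Q(\varphi)-\lambda(q-2)\frac{\langle u^{q-1},\varphi\rangle^2}{\|u\|_q^q}.
\end{equation}
By \eqref{Lu}, $J_\mu''(u)[u,\varphi]=-(2p-2)\langle Vu^{p-1},\varphi\rangle$. So $u$ is a negative direction, and its orthogonal complement with respect to $J_\mu''(u)$ is
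\[
Y_u:=\{\varphi\in H^1(\R^N):\langle Vu^{p-1},\varphi\rangle=0\}.
\]
Let $\mathscr S_\mu$ be the set of radial critical points of $J_\mu$ whose Morse index in the whole of $H^1(\R^N)$ is one. Equivalently, $J_\mu''(u)\ge0$ on $Y_u$.

\subsection{Nondegeneracy}

\begin{proposition}\label{p-nd}
Let $\mu\ge0$ and $u\in\mathscr S_\mu$. Then $J_\mu''(u)[\varphi,\varphi]>0$ for every nonzero radial $\varphi\in Y_u$, and $\ker J_\mu''(u)$ is spanned by $\partial_1u,\dots,\partial_Nu$.
\end{proposition}

\begin{proof}
By Lemma \ref{l-odd}, $u'<0$ and $V'<0$. The kernel of $J_\mu''(u)$ lies in $Y_u$, so by the same lemma the second assertion follows from the first.

Put $D:=\D(\rho,\rho)=\int V\rho$. For $uf,ug\in H^1(\R^N)$ define
\[
\Q(f,g):=J_\mu''(u)[uf,ug]+\frac{2p-2}{D}\int V\rho f\int V\rho g .
\]
This form does not change when constants are added to $f$ or $g$, and $\Q(f,f)=J_\mu''(u)[uf,uf]$ if $uf\in Y_u$. Hence $\Q\ge0$. By \eqref{gsr} and \eqref{hess},
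\begin{equation}\label{Qcov}
\Q(f,g)=\int u^2\nabla f\cdot\nabla g+\lambda(q-2)\Cov_{u^q}(f,g)-(p-2)\Cov_{V\rho}(f,g)-p\,\mathcal K(f,g),
\end{equation}
where
\[
\Cov_w(f,g):=\int wfg-\frac{\int wf\int wg}{\int w},\qquad
\mathcal K(f,g):=\D(\rho f,\rho g)-\frac{\D(\rho f,\rho)\,\D(\rho g,\rho)}{D}.
\]
Suppose for a contradiction that $\Q(f,f)=0$ for a nonconstant radial $f$ with $uf\in H^1$. We may assume that $\int\rho f=0$. We use the notation of the Appendix:
\[
M(r)=\int_{B_r}\rho,\qquad\bar f(r)=\frac1{M(r)}\int_{B_r}\rho f,\qquad Tf=\bar f-f .
\]

\medskip\noindent
{\bf Step 1.} {\em Splitting of $f$.}
By Lemma \ref{l-T} there are radial $f_1,f_2\in L^2(\rho\,dx)$ with $\int\rho f_i=0$ such that
\[
Tf_1=(Tf)_+,\qquad Tf_2=(Tf)_-,\qquad f=f_1-f_2 .
\]
The averages $\bar f_1,\bar f_2$ are nonnegative and nonincreasing. The functions $f$ and $f_i=\bar f_i-Tf_i$ are locally absolutely continuous on $(0,\infty)$, and $(M\,Tg)'=-Mg'$ for each of them. Consequently
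\begin{equation}\label{grad}
f_1'=f'\one_{\{Tf>0\}},\qquad f_2'=-f'\one_{\{Tf<0\}}\quad\text{a.e.}
\end{equation}
So $u\nabla f_i\in L^2$. Applying \eqref{gsr} to the truncations of $f_i$ and using that $V$ is bounded, we get $uf_i\in L^2$. Thus $uf_i\in H^1(\R^N)$.

\medskip\noindent
{\bf Step 2.} {\em $\Q(f_1,f_2)\le0$.}
Let $\phi$ be one of the functions $V$, $u^{q-p}$, $u^{2-p}$. We have $(M\bar f_i)'=M'f_i$. Since $Tf_1\,Tf_2=0$, \eqref{prod} gives $(M\bar f_1\bar f_2)'=M'f_1f_2$. Integration by parts yields
\begin{equation}\label{ibp}
\int\phi\rho f_i=-\int_0^\infty\phi'M\bar f_i\,dr,\qquad
\int\phi\rho f_1f_2=-\int_0^\infty\phi'M\bar f_1\bar f_2\,dr .
\end{equation}
The boundary terms vanish at $r=0$ by the Cauchy--Schwarz inequality. At infinity they vanish because $M\bar f_i(R)=-\int_{|x|>R}\rho f_i$. Indeed, $V$ is bounded, while the other two choices of $\phi$ are nondecreasing and satisfy $\phi\rho\le Cu^2$, so that $\phi(R)M\bar f_i(R)\le C\int_{|x|>R}u^2|f_i|\to0$.

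We now inspect the four terms of \eqref{Qcov}.
\begin{itemize}
\item The first term vanishes by \eqref{grad}.
\item The function $\phi=u^{q-p}$ is nondecreasing, since $q\le p$. By \eqref{ibp}, the three integrals $\int u^qf_1f_2$, $\int u^qf_1$ and $\int u^qf_2$ are nonpositive. Hence $\Cov_{u^q}(f_1,f_2)\le0$.
\item The measure $d\pi=-V'M\,dr$ is positive and has total mass $D$. By \eqref{ibp} and Chebyshev's inequality for two nonincreasing functions,
\[
\Cov_{V\rho}(f_1,f_2)=\int_0^\infty\bar f_1\bar f_2\,d\pi-\frac1D\int_0^\infty\bar f_1\,d\pi\int_0^\infty\bar f_2\,d\pi\ge0 .
\]
\item $\mathcal K(f_1,f_2)\ge0$ by Theorem \ref{t-corr}.
\end{itemize}
This proves the claim.

\medskip\noindent
{\bf Step 3.} {\em Conclusion.}
Let $g:=f_1+f_2$. Then $\bar g\ge0$, $\bar g\not\equiv0$, and
\[
0\le\Q(g,g)=\Q(f,f)+4\Q(f_1,f_2)\le0 .
\]
As $\Q\ge0$, it follows that $\Q(g,\cdot)=0$. We evaluate this at $z:=(x\cdot\nabla u)/u$. The behaviour of $\|u\|_q^q$ and of $D$ under dilations gives
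\[
\int u^qz=-\frac Nq\|u\|_q^q,\qquad\int V\rho z=-\frac{N+\alpha}{2p}D .
\]
Together with \eqref{LZ} and \eqref{hess}, this yields $\Q(g,z)=\int\Phi\rho g$, where
\[
\Phi:=\Big(\frac{N+\alpha}p-(N-2)\Big)V-2u^{2-p}-\lambda\Big(\frac{2N}q-(N-2)\Big)u^{q-p}.
\]
Both brackets are positive, so $\Phi'<0$. By \eqref{ibp}, $\Q(g,z)=-\int_0^\infty\Phi'M\bar g\,dr>0$. This is a contradiction.
\end{proof}

\subsection{Continuation to the Choquard equation}

\begin{proposition}\label{p-cont}
For each $\mu\ge0$ the set $\mathscr S_\mu$ has at most one element. Through each such element passes a $C^1$ curve $\mu'\mapsto u_{\mu'}\in\mathscr S_{\mu'}$, defined for $\mu'\ge0$ close to $\mu$.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\em Local branches.}
At a critical point $u$, the selfadjoint operator on $H^1(\R^N)$ that represents $J_\mu''(u)$ is a compact perturbation of the identity. It depends continuously on $(\mu,u)$ in the operator norm. Let $u\in\mathscr S_\mu$. By Proposition \ref{p-nd} this operator is invertible on $H^1_{rad}(\R^N)$. By the implicit function theorem, the radial critical points near $(\mu,u)$ form a $C^1$ curve parametrised by $\mu'$.

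On the full space, the operator at $u$ has one negative eigenvalue and an $N$--dimensional kernel, and the rest of its spectrum is positive and bounded away from zero. At nearby points of the curve there are thus exactly $N$ eigenvalues close to zero. All of them equal zero, by translation invariance. So the Morse index stays equal to one.

\medskip\noindent
{\bf Step 2.} {\em Each branch reaches $\mu=0$.}
Continue an element of $\mathscr S_{\mu_0}$ to a maximal interval $(\mu_1,\mu_0]$ with $\mu_1\ge0$. Along the branch,
\[
\frac{d}{d\mu}J_\mu(u_\mu)=\frac12\|u_\mu\|_q^2>0,\qquad
J_\mu(u_\mu)=\frac{p-1}{2p}\big(\|u_\mu\|_{H^1}^2+\mu\|u_\mu\|_q^2\big).
\]
Hence $u_\mu$ is bounded in $H^1$. Also $\|u_\mu\|_{H^1}^2\le\D(u_\mu^p,u_\mu^p)\le C\|u_\mu\|_{H^1}^{2p}$, so $\D(u_\mu^p,u_\mu^p)$ is bounded away from zero.

The embeddings of $H^1_{rad}$ into $L^q$ and $L^{\frac{2Np}{N+\alpha}}$ are compact. So along a sequence $\mu\to\mu_1$ the functions $u_\mu$ converge in these spaces to a nonzero limit. By the equation they converge in $H^1$. The limit is a radial critical point of $J_{\mu_1}$ with Morse index at most one, hence it lies in $\mathscr S_{\mu_1}$. By Step 1 the branch extends to $\mu_1$, and beyond $\mu_1$ unless $\mu_1=0$.

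\medskip\noindent
{\bf Step 3.} {\em Uniqueness.}
By Step 1, two distinct branches never meet. Two elements of $\mathscr S_{\mu_0}$ would therefore give two positive radial solutions of \eqref{C}. This contradicts Theorem \ref{t-FLZ}.
\end{proof}

\begin{theorem}[Homogeneous problem]\label{t-hom}
For each $\mu\ge0$ the set $\mathscr S_\mu$ consists of one function $w_\mu$, which depends continuously on $\mu$. The infimum
\begin{equation}\label{hom}
\inf_{v\in H^1(\R^N)\setminus\{0\}}\frac{\|\nabla v\|_2^2+\|v\|_2^2+\mu\|v\|_q^2}{\D(|v|^p,|v|^p)^{1/p}}
\end{equation}
is attained exactly at the nonzero multiples of the translates of $w_\mu$.
\end{theorem}

\begin{proof}
Symmetric decreasing rearrangement does not increase the quotient. By the compactness of the radial embeddings, the infimum is attained.

Let $v$ be any minimizer. Then $|v|$ is a minimizer too, and a positive multiple $u$ of $|v|$ is a critical point of $J_\mu$. So $|v|$ is positive and continuous, and $v$ has one sign. By the strict Riesz rearrangement inequality \cite[Theorem 3.9]{LL}, $u$ is radial after a translation. Since $u$ minimizes $\|\cdot\|_{H^1}^2+\mu\|\cdot\|_q^2$ on a level set of the nonlocal term, $J_\mu''(u)\ge0$ on the tangent space $Y_u$. Thus $u\in\mathscr S_\mu$, and Proposition \ref{p-cont} completes the proof.
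\end{proof}

\subsection{Proof of Theorem \ref{t-A}}
Let
\[
E_\lambda(v):=\frac12\|v\|_{H^1}^2+\frac\lambda q\|v\|_q^q-\frac1{2p}\D(|v|^p,|v|^p)
\]
be the energy of \eqref{eql}, and let $\lambda(\mu):=\mu\|w_\mu\|_q^{2-q}$, as in \eqref{lam}.

\medskip\noindent
{\bf Step 1.} {\em The groundstates of \eqref{eql} with $\lambda=\lambda(\mu)$ are the functions $\pm w_\mu(\cdot-y)$.}
Write $w=w_\mu$. By the convexity of $s\mapsto s^{q/2}$,
\[
\frac\lambda q\big(\|v\|_q^q-\|w\|_q^q\big)\ge\frac\mu2\big(\|v\|_q^2-\|w\|_q^2\big)\qquad\text{for all $v\in H^1(\R^N)$}.
\]
By Theorem \ref{t-hom} it follows that $E_\lambda(v)\ge E_\lambda(w)$ whenever $\D(|v|^p,|v|^p)=\D(w^p,w^p)$, with equality only for $v=\pm w(\cdot-y)$. Any $v\neq0$ has a positive multiple that satisfies this constraint. Hence
\begin{equation}\label{mp}
\max_{t>0}E_\lambda(tv)\ge E_\lambda(w)\qquad\text{for all $v\ne0$}.
\end{equation}
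If $v$ solves \eqref{eql}, the maximum is attained only at $t=1$, because $2<q<2p$. So $E_\lambda(v)\ge E_\lambda(w)$, and equality forces $v=\pm w(\cdot-y)$.

\medskip\noindent
{\bf Step 2.} {\em The map $\mu\mapsto\lambda(\mu)$ is a homeomorphism of $[0,\infty)$.}
It is continuous and $\lambda(0)=0$. It is injective, since by Step 1 the value of $\lambda$ determines $w_\mu$ and hence $\mu$. Suppose it were bounded. Then \eqref{mp} with a fixed $v$ would bound
\[
E_{\lambda(\mu)}(w_\mu)\ge\frac{p-1}{2p}\|w_\mu\|_{H^1}^2 .
\]
So $\|w_\mu\|_q$ would be bounded and $\lambda(\mu)\ge c\mu$, which is a contradiction.

\medskip\noindent
{\bf Step 3.} {\em Nondegeneracy.}
Let $u=w_\mu$. By \eqref{hess} and Proposition \ref{p-nd}, $Q\ge0$ on $Y_u$, and $Q>0$ on the nonzero radial elements of $Y_u$. Testing \eqref{eql} against $u$ gives $\lambda\|u\|_q^q<\int V\rho$, so $Q(u)<0$ by \eqref{Lu}. Thus $L$ has Morse index one.

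If $\varphi\neq0$ were a radial element of $\ker L$, then $Q\le0$ on the plane spanned by $u$ and $\varphi$. This plane meets $Y_u$ nontrivially, which is impossible. By Lemma \ref{l-odd}, $u$ is radially decreasing and nondegenerate.

Scaling back, we obtain the groundstates $u_\eps$, which depend continuously on $\eps$ by Step 2. The implicit function theorem in $H^1_{rad}(\R^N)$ then shows that the dependence is $C^1$. \qed

\section{Nondegeneracy for almost every frequency}\label{s-B}

Throughout this section we work under the assumptions of Theorem \ref{t-B}, and we use Section \ref{s-lin} with $\lambda=1$.

\subsection{The groundstate energy}
By \cite[Propositions 4.1, 4.2 and Section 4.3]{LM}, the number
\[
c_\eps:=\inf_{v\in H^1\cap L^q(\R^N)\setminus\{0\}}\ \max_{t>0}\I_\eps\big(v(\cdot/t)\big)>0
\]
is the energy of a positive solution, and every positive solution $u$ satisfies the Poho\v zaev identity. This identity says that $t=1$ is the unique maximum point of $\I_\eps(u(\cdot/t))$. So a positive groundstate has energy $c_\eps$ and attains the infimum. By the strict Riesz rearrangement inequality, it is radial and nonincreasing after a translation. We always centre it at the origin.

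\begin{lemma}\label{l-ae}
Every positive groundstate $u$ has Morse index one, and $Q(x\cdot\nabla u)<0$. For almost every $\eps>0$, every positive groundstate $u$ of \eqref{P} is orthogonal in $L^2$ to the kernel of its linearisation $L$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^N)$. As $u>0$, the function
\[
\Theta(t,s,\delta):=\I_{\eps+\delta}\big((u+s\chi)(\cdot/t)\big)
\]
is smooth near $(1,0,0)$. Put $m:=\|u\|_2^2$, $\ell(\chi):=-\langle L(x\cdot\nabla u),\chi\rangle$ and
\[
\kappa:=(N-2)\|\nabla u\|_2^2+\frac{\alpha(N+\alpha)}{2p}\int V\rho .
\]
By \eqref{LZ}, $Q(x\cdot\nabla u)=-\kappa<0$. At $(1,0,0)$ we have $\Theta_t=\Theta_s=\Theta_{\delta\delta}=0$ and
\[
\Theta_\delta=\frac m2,\quad\Theta_{tt}=-\kappa,\quad\Theta_{ts}=\ell(\chi),\quad\Theta_{t\delta}=\frac{Nm}2,\quad\Theta_{ss}=Q(\chi),\quad\Theta_{s\delta}=\langle u,\chi\rangle .
\]
Maximising over $t$, we obtain
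\begin{equation}\label{exp}
c_{\eps+\delta}\le c_\eps+\frac m2\delta+\frac12\Big(s^2Q(\chi)+2s\delta\langle u,\chi\rangle+\frac1\kappa\big(s\ell(\chi)+\tfrac{Nm}2\delta\big)^2\Big)+o(s^2+\delta^2).
\end{equation}
With $\delta=0$ this gives $Q+\ell^2/\kappa\ge0$, so the Morse index is one. With $s=\delta$, and by density, it gives
\begin{equation}\label{D2}
\overline D{}^2c(\eps):=\limsup_{\delta\to0}\frac{c_{\eps+\delta}+c_{\eps-\delta}-2c_\eps}{\delta^2}
\le Q(\chi)+2\langle u,\chi\rangle+\frac1\kappa\big(\ell(\chi)+\tfrac{Nm}2\big)^2
\end{equation}
for all $\chi\in H^1(\R^N)$.

The Poho\v zaev identity gives $c_\eps=\frac1N\|\nabla u\|_2^2+\frac\alpha{2pN}\int V\rho$. Hence $\kappa\ge c\,c_\eps$ and $\eps m\le\int V\rho\le Cc_\eps$. Taking $\chi=0$ in \eqref{D2}, we find that $\overline D{}^2c(\eps)\le Cc_\eps/\eps^2$. The substitution $t\mapsto\vartheta^{1/\alpha}t$ in the definition of $c_{\vartheta\eps}$ shows that
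\[
c_\eps\le c_{\vartheta\eps}\le\vartheta^{1+N/\alpha}c_\eps\qquad(\vartheta\ge1),
\]
so $c_\eps$ is continuous in $\eps$. By Schwarz's theorem on second symmetric derivatives, $c_\eps-K\eps^2$ is concave on any compact interval if $K$ is large. Therefore $\overline D{}^2c(\eps)$ is finite for almost every $\eps$.

If $\varphi\in\ker L$, then $Q(\varphi)=\ell(\varphi)=0$. If moreover $\langle u,\varphi\rangle\ne0$, then \eqref{D2} applied to multiples of $\varphi$ gives $\overline D{}^2c(\eps)=-\infty$.
\end{proof}

By Lemmas \ref{l-ae} and \ref{l-odd}, $u'<0$, and Theorem \ref{t-B} follows from the next statement.

\begin{proposition}\label{p-trans}
Let $u$ be a positive groundstate of \eqref{P} that is orthogonal to $\ker L$. Then $\ker L$ contains no nonzero radial function.
\end{proposition}

We begin the proof with two observations. Let $\varphi\in\ker L$. By \eqref{Lu} and \eqref{LZ},
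\[
L\Big(x\cdot\nabla u+\frac{2+\alpha}{2p-2}u\Big)=-2\eps u+\frac{(2+\alpha)(q-q_*)}{2p-2}u^{q-1}.
\]
Since $q\ne q_*$ and $\langle u,\varphi\rangle=0$, this identity and \eqref{Lu} give
\begin{equation}\label{orth}
\int u\varphi=\int u^{q-1}\varphi=\int Vu^{p-1}\varphi=0 .
\end{equation}
Next, let $\mathscr K$ be the set of radial $\varphi\in L^2$ for which there is $R\in[0,\infty]$ with $\varphi\ge0$ in $B_R$ and $\varphi\le0$ outside $B_R$. It is closed in $L^2$. If $\varphi\in\mathscr K$, then $u\varphi\,(u^{q-2}-u(R)^{q-2})\ge0$, with $u(\infty)=0$. As $u'<0$, \eqref{orth} shows that
\begin{equation}\label{noK}
\mathscr K\cap\ker L=\{0\}.
\end{equation}

\subsection{Proof of Proposition \ref{p-trans} for $p\le2\le\alpha$}
By \eqref{gsr},
\[
\langle L_0(uf),uf\rangle=\int u^2|\nabla f|^2+\int\big((q-2)u^q+(2-p)V\rho\big)f^2 .
\]
As the essential spectrum of $L_0$ is positive, $\langle L_0\cdot,\cdot\rangle$ is an equivalent scalar product on $H^1_{rad}(\R^N)$. With respect to it, $S:=L_0^{-1}\Nn$ is compact, selfadjoint and nonnegative. It has exactly one eigenvalue larger than $1$, with an eigenfunction $h$. Its eigenspace for the eigenvalue $1$ is the radial part of $\ker L$.

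\medskip\noindent
{\bf Step 1.} {\em $S$ maps $\mathscr K$ into itself.}
Since $\alpha\ge2$, the function $t\mapsto t_+^{\alpha/2-1}$ is log--concave. So the kernel $(r^2-z)_+^{\alpha/2-1}$ is totally positive of order two. By \eqref{kernel} and the composition formula \cite[Chapter 3]{Karlin}, the same holds for the spherical mean $k$ of $I_\alpha$:
\[
k(r,s)\,k(r',s')\ge k(r,s')\,k(r',s)\qquad(r<r',\ s<s').
\]
For $\varphi\in\mathscr K$, the potentials $\psi^\pm:=I_\alpha*(u^{p-1}\varphi_\pm)$ thus satisfy $\psi^+(r)\psi^-(r')\ge\psi^+(r')\psi^-(r)$ for $r<r'$. So $\psi^+-\psi^-$ cannot be negative at $r$ and positive at $r'$. Hence $\Nn\varphi\in\mathscr K$.

Now let $g\in\mathscr K$, with radius $R$, and let $v=L_0^{-1}g$. Suppose that $v(r_1)<0=v(r_0)<v(r_2)$ for some $r_1<r_0<r_2$. Test the equation $L_0v=g$ against $v_-\one_{B_{r_0}}$ if $R\ge r_0$, and against $v_+\one_{\R^N\setminus B_{r_0}}$ if $R<r_0$. In both cases we contradict the positivity of $L_0$. So $v\in\mathscr K$.

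\medskip\noindent
{\bf Step 2.} {\em Conclusion.}
Suppose that $\varphi\ne0$ is radial and $L\varphi=0$. The radial functions $L_0h$ and $L_0\varphi$ are linearly independent. So there are two Lebesgue points $0<r_1<r_2$ at which their determinant is nonzero. A suitable linear combination $\varphi_0$ of two narrow nonnegative bumps at $r_1$ and $r_2$ then satisfies
\[
\langle L_0h,\varphi_0\rangle=0,\qquad\langle L_0\varphi,\varphi_0\rangle\ne0 .
\]
Changing its sign if necessary, we have $\varphi_0\in\mathscr K$. By the spectral theorem, $S^n\varphi_0$ converges to the projection of $\varphi_0$ on $\ker L$, which is nonzero. By Step 1 the limit lies in $\mathscr K$. This contradicts \eqref{noK}. \qed

\subsection{Proof of Proposition \ref{p-trans} for $\alpha<2\le p$}
If $q\le p$, then \eqref{range} forces $p<\frac{N+\alpha}{N-2}$, and Theorem \ref{t-A} applies. So let $2\le p<q$, and suppose that $\varphi\ne0$ is radial and $L\varphi=0$. The operator $\Nn$ is bounded on every $L^s$ with $s\ge2$, as $u$ decays exponentially. By elliptic regularity, $\varphi$ is continuous and tends to zero at infinity. Put $\sigma:=u^{p-1}\varphi\in L^1\cap L^\infty$ and $\psi:=I_\alpha*\sigma$. By \eqref{orth}, $\int\psi\rho=0$, so $\psi$ takes both signs.

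We recall the extension of Caffarelli and Silvestre \cite{CS}. Let $\mathcal H$ be the completion of $C_c^\infty(\R^N\times[0,\infty))$ in the norm
\[
\|\Theta\|_{\mathcal H}^2=d_\alpha\int_{\R^N\times(0,\infty)}y^{1-\alpha}|\nabla\Theta|^2\,dx\,dy .
\]
With a suitable constant $d_\alpha>0$, for each $\tau\in L^{\frac{2N}{N+\alpha}}(\R^N)$ the function
\[
\Psi_\tau(x,y):=A_\alpha\int\frac{\tau(x')\,dx'}{(|x-x'|^2+y^2)^{\frac{N-\alpha}2}}
\]
belongs to $\mathcal H$, is real analytic in $y>0$, and satisfies
\begin{equation}\label{ext}
(\Psi_\tau,\Theta)_{\mathcal H}=\int\tau\,\Theta(\cdot,0)\quad(\Theta\in\mathcal H),\qquad\|\Psi_\tau\|_{\mathcal H}^2=\D(\tau,\tau).
\end{equation}
Therefore, on $H^1(\R^N)\times\mathcal H$,
\begin{equation}\label{joint}
\widetilde Q(\phi,\Theta):=\langle L_0\phi,\phi\rangle+p\|\Theta\|_{\mathcal H}^2-2p\int u^{p-1}\phi\,\Theta(\cdot,0)
=Q(\phi)+p\|\Theta-\Psi_{u^{p-1}\phi}\|_{\mathcal H}^2 .
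\end{equation}
The function $\Psi:=\Psi_\sigma$ is continuous up to $y=0$, tends to zero at infinity, and is radial in $x$. The pair $(\varphi,\Psi)$ lies in the kernel of $\widetilde Q$. On the quadrant $\Pi:=\{r\ge0,\ y\ge-1\}$ define a continuous function by
\[
\Phi(r,y):=\begin{cases}\Psi(r,y),&y\ge0,\\(1+y)\psi(r)-y\varphi(r),&-1\le y\le0 .\end{cases}
\]

\medskip\noindent
{\bf Step 1.} {\em The sets $\{\Phi>0\}$ and $\{\Phi<0\}$ are connected.}
By symmetry it suffices to treat the first. For a component $O$ of $\{\Phi>0\}$, set
\[
\phi_O(x):=\varphi(x)\one_O(|x|,-1),\qquad\Theta_O(x,y):=\Psi(x,y)\one_O(|x|,y).
\]
These are restrictions of $\varphi$ and $\Psi$ to unions of their positive nodal domains, so $(\phi_O,\Theta_O)\in H^1\times\mathcal H$. The pair is nonzero, because $\Phi$ is affine on the segments $\{r\}\times[-1,0]$.

If $\varphi(r)>0$ and $\psi(r)>0$, the whole segment lies in one component. Two consequences follow. First, the pairs that belong to different components are $\widetilde Q$--orthogonal. Second, $\psi\le\Theta_O(\cdot,0)$ where $\phi_O>0$, and $\varphi\le\phi_O$ where $\Theta_O(\cdot,0)>0$. Since $(\varphi,\Psi)$ is $\widetilde Q$--orthogonal to $(\phi_O,\Theta_O)$, we get
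\[
\widetilde Q(\phi_O,\Theta_O)=p\int u^{p-1}\Big(\phi_O\big(\psi-\Theta_O(\cdot,0)\big)+(\varphi-\phi_O)\Theta_O(\cdot,0)\Big)\le0 .
\]

If there were two components, we would have $\widetilde Q\le0$ on the plane spanned by the two pairs. Take a nonzero $(\phi,\Theta)$ in this plane with $\phi$ orthogonal to the first eigenfunction of $L$. Then $Q(\phi)\ge0$, and \eqref{joint} forces $\Theta=\Psi_{u^{p-1}\phi}$. So $\Theta$ is analytic in $y>0$. It vanishes on the nonempty open set $\{\Psi<0\}$, hence $\Theta=0$. Then $\phi=0$ by \eqref{ext}, which is a contradiction.

\medskip\noindent
{\bf Step 2.} {\em Up to a change of sign, $\{\Phi<0\}$ is bounded, and there are $0<a<b<\infty$ such that $\varphi\le0$ on $[a,b]$ and $\varphi\ge0$ elsewhere.}
By \eqref{noK}, neither $\varphi$ nor $-\varphi$ lies in $\mathscr K$. So we may assume that
\[
\varphi(r_1)>0,\qquad\varphi(r_2)<0,\qquad\varphi(r_3)>0
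\]
for some $0<r_1<r_2<r_3$. By Step 1, a path in $\{\Phi>0\}$ joins $(r_1,-1)$ to $(r_3,-1)$. Close it by an arc below the line $y=-1$. The resulting loop winds once around $(r_2,-1)$, and hence around every point of the connected set $\{\Phi<0\}$. So this set is bounded, and it meets $\{y=-1\}$ only over $(r_1,r_3)$.

Let $[a,b]$ be the closed convex hull of $\{r:\varphi(r)<0\}$. If $\varphi$ were positive somewhere in $(a,b)$, the same argument with the signs reversed would confine $\{\varphi>0\}$ to $(a,b)$. This is false, since $\varphi(r_3)>0$.

\medskip\noindent
{\bf Step 3.} {\em $\int\sigma\le0$.}
Since $2\le p<q$, the power $u^{p-2}$ is a concave function of $u^{q-2}$. Choose $\beta_0,\beta_1\in\R$ such that $w:=u^{p-2}-\beta_0-\beta_1u^{q-2}$ vanishes at $r=a$ and $r=b$. Then $w\ge0$ on $[a,b]$ and $w\le0$ elsewhere. By \eqref{orth} and Step 2, $\int\sigma=\int u\varphi w\le0$.

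\medskip\noindent
{\bf Step 4.} {\em Conclusion.}
Write $X=(x,y)$. For $R>b$ we use $\Theta=\max\{|X|,R\}^{\alpha-N}\in\mathcal H$ in \eqref{ext}. Away from the origin, $|X|^{\alpha-N}$ solves $\operatorname{div}(y^{1-\alpha}\nabla\Theta)=0$ with zero conormal derivative on $y=0$. Green's formula therefore gives
\[
d_\alpha(N-\alpha)R^{\alpha-N-1}\int_{\{|X|=R,\,y>0\}}y^{1-\alpha}\Psi\,dS
=R^{\alpha-N}\int\sigma-\int_{|x|>R}\big(R^{\alpha-N}-|x|^{\alpha-N}\big)\sigma .
\]
The right hand side is nonpositive by Steps 2 and 3. But $\Psi\ge0$ outside a bounded set, by Step 2. So $\Psi$ vanishes on all large hemispheres, and $\Psi\equiv0$ by analyticity. This contradicts $\sigma\ne0$. The proofs of Proposition \ref{p-trans} and of Theorem \ref{t-B} are complete. \qed

\appendix
\section{A correlation inequality}

In this appendix $\rho\in L^1(\R^N)$ is any positive, continuous, radially nonincreasing function. Then $V:=I_\alpha*\rho$ is bounded, continuous and radially nonincreasing, and it vanishes at infinity. Let $D:=\D(\rho,\rho)$. Denote by $X$ the space of radial $f\in L^2(\rho\,dx)$ with $\int\rho f=0$, and set
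\[
M(r):=\int_{B_r}\rho,\qquad\bar f(r):=\frac1{M(r)}\int_{B_r}\rho f,\qquad Tf:=\bar f-f .
\]
Then $\bar f'=-\frac{M'}{M}Tf$, and a direct computation gives
\begin{equation}\label{prod}
(M\bar f\bar g)'=M'\,(fg-Tf\,Tg).
\end{equation}
The next lemma is a form of the classical isometry associated with Hardy's averaging operator, cf.~\cite{BHS}.

\begin{lemma}\label{l-T}
The map $T$ is an isometry of $X$ onto $L^2_{rad}(\rho\,dx)$, and $\bar f(r)=\int_r^\infty\frac{M'}MTf\,ds$ for $f\in X$.
\end{lemma}

\begin{proof}
For $f\in X$, the function $M\bar f^2$ tends to zero at $0$ and at $\infty$. So $T$ is isometric by \eqref{prod}, and the formula for $\bar f$ holds because $\bar f(\infty)=0$. Given $h\in C_c(0,\infty)$, let $k(r)=\int_r^\infty\frac{M'}Mh\,ds$ and $f=k-h$. Then $(Mk)'=M'f$, so $\bar f=k$, $f\in X$ and $Tf=h$. Thus the range of $T$ is dense, as well as closed.
\end{proof}

\begin{theorem}\label{t-corr}
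Let $\alpha\in(0,N)$. If $f,g\in X$ and the averages $\bar f,\bar g$ are nonincreasing, then
\begin{equation}\label{corr}
\D(\rho f,\rho g)\,\D(\rho,\rho)\ge\D(\rho f,\rho)\,\D(\rho g,\rho).
\end{equation}
\end{theorem}

For nonincreasing $f$ and $g$, this is the inequality of Fan, Li and Zhang \cite[Section 3]{FLZ}. The larger cone is what we need in Proposition \ref{p-nd}. For $\alpha>2$ we reduce \eqref{corr} to their argument in dimension $N+2$.

We use the following representation of Riesz potentials on radial functions, see \cite{Rubin}. For $0<\beta<n$ and $r\ne s$, the mean of $|x-y|^{\beta-n}$ over $|x|=r$, $|y|=s$ in $\R^n$ equals
\begin{equation}\label{kernel}
c_{n,\beta}\,(rs)^{2-n}\int_0^{\min\{r^2,s^2\}}z^{\frac{n-\beta}2-1}(r^2-z)^{\frac\beta2-1}(s^2-z)^{\frac\beta2-1}\,dz,\qquad c_{n,\beta}>0 .
\end{equation}
Indeed, for $r<s$ the mean is $s^{\beta-n}\,{}_2F_1\big(\frac{n-\beta}2,1-\frac\beta2;\frac n2;\frac{r^2}{s^2}\big)$, and \eqref{kernel} is Euler's integral for this function.

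\begin{proof}[Proof of Theorem \ref{t-corr}]
The hypothesis means that $Tf,Tg\ge0$. Since $\D(\rho f,\rho f)\le\int V\rho f^2$, both sides of \eqref{corr} are continuous on $X\times X$. By Lemma \ref{l-T} we may assume that $Tf,Tg\in C_c(0,\infty)$.

Let $\delta_R$ be the uniform probability measure on $\partial B_R$, and put
\[
\sigma_R:=\rho\one_{B_R}-M(R)\delta_R,\qquad m(R):=\D(\sigma_R,\rho)=\int_{B_R}\big(V-V(R)\big)\rho\in[0,D].
\]
By Lemma \ref{l-T},
\[
\rho f=\int_0^\infty\sigma_R\,\frac{M'(R)}{M(R)}\,Tf(R)\,dR,
\]
and likewise for $g$. The positive and negative parts of $\sigma_R$ integrate to bounded functions with compact support, so Fubini's theorem applies. It is therefore enough to prove that
\begin{equation}\label{Gamma}
\D(\sigma_R,\sigma_S)\ge\frac{m(R)\,m(S)}{D}\qquad\text{for $0<R<S$}.
\end{equation}

\medskip\noindent
{\bf Case $\alpha\le2$.}
We have $I_\alpha*\sigma_S=V-H$, where $H$ is the potential of the positive measure $\rho\one_{\R^N\setminus B_S}+M(S)\delta_S$. As $I_\alpha$ is subharmonic away from the origin, $H$ is subharmonic in $B_S$. Being radial, it is nondecreasing there. So
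\[
\chi:=I_\alpha*\sigma_S-\frac{m(S)}DV=\Big(1-\frac{m(S)}D\Big)V-H
\]
is nonincreasing in $B_S$. The difference of the two sides of \eqref{Gamma} is
\[
\int\chi\,d\sigma_R=\int_{B_R}\big(\chi-\chi(R)\big)\rho\ge0 .
\]

\medskip\noindent
{\bf Case $\alpha>2$.}
Let $n=N+2$, $\beta=\alpha-2$ and $e(r):=M(r)/(N|B_r|)$. The function $e$ is positive and nonincreasing, and $\sigma_R=\operatorname{div}(x\,e\one_{B_R})$. By Bochner's relations \cite[Chapter IV]{SW}, the Fourier transform of $\sigma_R$ is $c|\xi|^2$ times the Fourier transform of $e\one_{[0,R)}$, regarded as a radial function on $\R^n$. By Plancherel's theorem, $\D(\sigma_R,\sigma_S)$ is thus a positive multiple of the mutual Riesz energy of order $\beta$ of $e\one_{[0,R)}$ and $e\one_{[0,S)}$ in $\R^n$. By \eqref{kernel},
\[
\D(\sigma_R,\sigma_S)=c\int_0^\infty z^{\frac{n-\beta}2-1}F_R(z)F_S(z)\,dz,
\]
where
\[
F_R(z):=\int_z^{R^2}(s-z)^{\frac\beta2-1}e(\sqrt s)\,ds\quad(z<R^2),\qquad F_R(z):=0\quad(z\ge R^2).
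\]
Letting $S\to\infty$ and then $R\to\infty$, we obtain by monotone convergence
\[
m(R)=c\int_0^\infty z^{\frac{n-\beta}2-1}F_RF_\infty\,dz,\qquad D=c\int_0^\infty z^{\frac{n-\beta}2-1}F_\infty^2\,dz .
\]

For $z<R^2$, the substitution $s=R^2+(R^2-z)(t-1)$ gives
\[
\frac{F_\infty(z)-F_R(z)}{F_R(z)}=
\frac{\displaystyle\int_1^\infty t^{\frac\beta2-1}e\Big(\sqrt{R^2+(R^2-z)(t-1)}\Big)\,dt}
{\displaystyle\int_0^1t^{\frac\beta2-1}e\Big(\sqrt{R^2-(R^2-z)(1-t)}\Big)\,dt}.
\]
As $e$ is nonincreasing, the numerator is nondecreasing in $z$ and the denominator is nonincreasing. So $F_R/F_\infty$ is nonincreasing on $(0,\infty)$, and the same holds for $F_S/F_\infty$. Chebyshev's inequality for these two functions and the measure $c\,z^{\frac{n-\beta}2-1}F_\infty^2\,dz$ is exactly \eqref{Gamma}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS} A.~Brown, P.~R.~Halmos and A.~L.~Shields, \emph{Ces\`aro operators}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 125--137.

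\bibitem{CS} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{FLZ} S.~Fan, G.-D.~Li and J.~Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

\bibitem{FL} R.~L.~Frank and E.~Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. \textbf{210} (2013), 261--318.

\bibitem{FLS} R.~L.~Frank, E.~Lenzmann and L.~Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. \textbf{69} (2016), 1671--1726.

\bibitem{GHLM} D.~Greco, Y.~Huang, Z.~Liu and V.~Moroz, \emph{Ground states of a nonlocal variational problem and Thomas--Fermi limit for the Choquard equation}, arXiv:2406.18472.

\bibitem{GY} G.~Gu and Z.~Yang, \emph{Ground state uniqueness and quantitative stability for the mass-critical Hartree equation}, arXiv:2611.01013.

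\bibitem{Karlin} S.~Karlin, \emph{Total positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{Lenzmann} E.~Lenzmann, \emph{Uniqueness of ground states for pseudorelativistic Hartree equations}, Anal. PDE \textbf{2} (2009), 1--27.

\bibitem{LRN} M.~Lewin and S.~Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~197.

\bibitem{Lieb} E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LM} Z.~Liu and V.~Moroz, \emph{Limit profiles for singularly perturbed Choquard equations with local repulsion}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No.~160. Statements are numbered as in arXiv:2107.05065.

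\bibitem{Luo} H.~Luo, \emph{Uniqueness and nondegeneracy of ground states for the Schr\"odinger--Newton equation with power nonlinearity}, arXiv:2312.00465.

\bibitem{MVS} V.~Moroz and J.~Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

\bibitem{Rubin} B.~S.~Rubin, \emph{One-dimensional representation, inversion, and certain properties of the Riesz potentials of radial functions}, Math. Notes \textbf{34} (1983), 751--757.

\bibitem{ST} J.~Serrin and M.~Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. \textbf{49} (2000), 897--923.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{XZZ} J.~Xia, C.~Zhang and X.~Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

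\end{thebibliography}

\end{document}
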